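\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sa}{\mathsf a}
\newcommand{\sm}{\mathsf m}
\newcommand{\pr}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\uL}{\underline L^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
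\DeclareMathOperator{\Sing}{Sing}

\title{\bf Persistence and creation of singularities by noise\\ in nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether noise can keep the solutions of a uniformly parabolic system regular. In every dimension $n\ge3$ we construct a smooth, uniformly convex integrand whose gradient flow forms singularities in the presence of any bounded additive noise, any continuous incompressible transport noise of arbitrary intensity, and any gradient noise with small Lipschitz constant. This happens with probability close to one for an open dense set of initial data, and for $n\ge5$ the solutions become unbounded. The result answers a question of Beck and Flandoli. For the same system, noise also creates singularities. They occur almost surely, for every initial datum, under arbitrarily weak nondegenerate additive noise, and under arbitrarily weak nondegenerate transport noise combined with a generic smooth forcing.
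\end{abstract}

\section{Introduction}

We consider strictly parabolic systems
\begin{equation}\label{det}
\partial_t u=\dv A(x,t,u,Du)
\end{equation}
for maps $u$ of $n$ space variables with values in $\R^N$. For $N=1$, weak solutions are H\"older continuous by the theory of De Giorgi and Nash. For $N>1$ this remains true close to the heat equation, by results of Koshelev and Kalita \cite{Ko,Ka}, but it fails in general. Star\'a and John \cite{SJ} and Mooney \cite{Mo} constructed solutions which start regular and become discontinuous in finite time. Smoothness of the vector field does not exclude singular solutions. \v Sver\'ak and Yan \cite{SY} found smooth, uniformly convex integrands $F$ for which $\dv DF(Du)=0$ has non-Lipschitz solutions if $n\ge3$, and unbounded solutions if $n\ge5$. Neither dimension can be lowered, even for the parabolic problem \cite{NS}.

Beck and Flandoli \cite{BF} asked how this picture changes under random perturbations. They showed that the regularity result of Kalita survives. For autonomous vector fields their theorem reads as follows.

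\begin{theorem}[{\cite[Theorem 5.1]{BF}}]\label{thmBF}
Suppose that $|\xi-\kappa DA(z)\xi|^2\le(1-\nu^2)|\xi|^2$ for all $z,\xi$, with $\kappa>0$ and $\nu>1-2/n$. Let $H(x,t,z)$ be $C^1$ in $x$, let $H$ and $D_xH$ grow at most linearly in $z$, and let the Lipschitz constant of $H$ in $z$ be sufficiently small. Then every weak solution of $du=\dv A(Du)\,dt+H(x,t,Du)\,dW$ with smooth initial values is almost surely locally H\"older continuous.
\end{theorem}

The aim they set was to remove the condition on $\nu$ by adding a suitable noise. For linear systems with strong Stratonovich transport noise they proved regularity of the expected value, and they suspected that every positive intensity suffices. They left open whether counterexamples exist in the stochastic case, and whether the regularization extends to nonlinear systems.

Since then, well chosen transport noise has been shown to delay or suppress blow-up with high probability for the Navier--Stokes equations and for several semilinear systems \cite{FL,FGL,Ag,AKT}. The scalar De Giorgi--Nash theorem has been extended to smooth transport noise \cite{ASV}. In the opposite direction, noise generates blow-up with positive probability for the supercritical Schr\"odinger equation \cite{dBD}, the corotational harmonic map flow \cite{Ho} and supercritical wave maps \cite{GHL}. We know of no earlier result of this kind for uniformly parabolic systems of the form \eqref{det}.

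We prove two results for perturbations of a gradient flow on the torus $\T^n$,
\begin{equation}\label{model}
du=\dv DF(Du)\,dt+\sum_k(b_k\cdot D)u\circ dB^k+\sum_kH_k(x,t,Du)\,dW^k ,
\end{equation}
where the $B^k,W^k$ are independent Brownian motions. In this introduction, \emph{singular at time $t$} means that $u(t)$ is unbounded if $n\ge5$, and not Lipschitz if $n=3,4$. The first result, a special case of Theorem~\ref{main}, says that singularities persist.

\begin{theorem}\label{thmA}
Let $n\ge3$ and $N=\frac{n(n+1)}2-1$. There is a smooth $F\colon\R^{N\times n}\to\R$ with $0<\lambda_0\le D^2F\le\lambda_1$ such that for every $\eta\in(0,1)$ there is $\eps>0$ with the following property. For all $T,L>0$ and every continuous, divergence free $b=(b_k)$ there is an open dense set $\cO\subset L^2(\T^n,\R^N)$ such that, if
\[
|H(x,t,z)|\le\eps|z|+L\qquad\text{and}\qquad u(0)\in\cO,
\]
then with probability at least $1-\eta$ every weak solution of \eqref{model} is singular on a subset of $[0,T]$ of Hausdorff dimension at least $1-\eta$.
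\end{theorem}

Being open, $\cO$ contains smooth data. The class of coefficients $H$ is of the same type as in Theorem~\ref{thmBF}, so for $n\ge5$ the condition on $\nu$ there cannot be dropped. There is no restriction on the size of the additive part of $H$ or on the size of $b$. Weak independent transport noises on the individual components are covered as well, see Remark~\ref{rem}. There is no conflict with results on delayed blow-up, in which the noise is chosen after the data.

The second result says that noise produces singularities where there would otherwise be none. Consider
\begin{equation}\label{forced}
du=\big(\dv DF(Du)+g\big)dt+\sum_k(b_k\cdot D)u\circ dB^k+\sum_kh_k\,dW^k ,
\end{equation}
with $g=g(x)$ smooth and of mean zero, and with smooth $h_k=h_k(x)$ such that $\sum_k|h_k|^2$ is bounded. We call $h=(h_k)$ \emph{nondegenerate} if the span of the $h_k$ is dense in $L^2$. We call $b$ \emph{nondegenerate} if the span of the $b_k$ contains all divergence free trigonometric polynomials of mean zero.

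\begin{theorem}\label{thmB}
Let $F$ be as in Theorem~\ref{thmA}, and let $u$ solve \eqref{forced} with $u(0)=u_0\in L^2(\T^n,\R^N)$.
\begin{enumerate}
\item[(i)] If $h$ is nondegenerate, then almost surely $u$ is singular at arbitrarily large times.
\item[(ii)] The same holds if $h=0$, $b$ is nondegenerate and the components of $g$ are linearly independent.
\item[(iii)] If $h=0$, $g=0$, $b$ is nondegenerate and $u_0$ does not take its values in an affine hyperplane, then with positive probability $u$ is singular at some time.
\end{enumerate}
\end{theorem}

Our $F$ is quadratic near the origin. So if $u_0$ and $g$ are smooth and small, the solution without noise solves a linear system with constant coefficients and is smooth for all times. The noise in Theorem~\ref{thmB} may be arbitrarily weak, and in (ii) and (iii) it conserves the $L^2$ norm.

The singular profile $U$ and the null Lagrangian used to construct $F$ are those of \cite{SY}. We make $F$ very stiff in certain directions along the image of $DU$. An excess decay argument relative to a cone, of the kind introduced by Allard and Almgren \cite{AA}, then shows that the deterministic flow carries closeness to $U$ from one scale to the next. This does not yet give Theorem~\ref{thmA}. Gradient noise has the same scaling as the equation, so our estimates leave a fixed probability of losing the profile at each of infinitely many scales. We compensate by branching in time: each successful scale provides many trials at the next one, and the singular times contain a random Cantor set, as in fractal percolation \cite{CCD}. Strong transport noise is handled by following its trajectory through the singular point. Theorem~\ref{thmB} combines this with an accessibility argument, the scheme also used in \cite{dBD,Ho,GHL}. For transport noise, accessibility comes from mixing followed by diffusion.

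The following cases are not treated here:
\begin{enumerate}
\item[(i)] strong gradient noise which acts differently on different components;
\item[(ii)] linear systems with measurable coefficients;
\item[(iii)] transport fields $b_k$ which are only bounded and measurable.
\end{enumerate}

\section{Setting and assumptions}

Let $n\ge3$ and $N=n(n+1)/2-1$. We identify $\R^N$ with the space $\Sy$ of symmetric trace free $n\times n$ matrices. Gradients take values in $\M=\Sy\otimes\R^n$, and $(b\cdot D)u=Du\,b$. Functions on $\T^n=\R^n/\mathbb Z^n$ are viewed as periodic functions on $\R^n$. We write $Q_r(y)=B_r(y)\times(-r^2,0)$ and $Q_r=Q_r(0)$, and $\|\cdot\|_{\uL(D)}$ is the $L^2$ norm for normalized Lebesgue measure on $D$.

Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions and carry independent $(\cF_t)$-Brownian motions $B^k,W^k$, $k\in\mathbb N$. We always assume
\begin{equation}\label{Hb}
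b=(b_k)\in C\big(\T^n;\ell^2(\R^n)\big),\qquad \dv b_k=0,
\end{equation}
and we put $\|b\|=\sup_x|b(x)|$. We study a generalization of \eqref{model}, written in It\^o form:
\begin{equation}\label{eq}
du=\dv\Big(A(x,t,u,Du)+\tfrac12Du\sum_kb_k\otimes b_k\Big)dt+\sum_kDu\,b_k\,dB^k+\sum_kH_k(x,t,u,Du)\,dW^k .
\end{equation}
The coefficients $A$ and $H=(H_k)$ may be random. They are progressively measurable and satisfy
\begin{equation}\label{HA}
|A(x,t,u,z)-DF(z)|+|H(x,t,u,z)|\le\eps|z|+L .
\end{equation}

\begin{definition}
A weak solution of \eqref{eq} on $[0,T]$ is an adapted process with paths in $C([0,T];L^2(\T^n))\cap L^2(0,T;H^1(\T^n))$ for which the integrated form of \eqref{eq} holds in $H^{-1}(\T^n)$.
\end{definition}

For $b=0$ and finitely many $W^k$, its restriction to a bounded domain is a weak solution in the sense of \cite{BF}. Now set
\[
\gamma_n=\tfrac12\big(n+3-\sqrt{3n^2-3}\big).
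\]
Then $2-n/2<\gamma_n<1$, and $\gamma_n<0$ exactly when $n\ge5$. We fix exponents
\[
\gamma_n<\gamma<\alpha<1 .
\]

\begin{definition}
For $w\in L^2(\T^n)$ let $\osc_rw=\sup_y\inf_c\|w-c\|_{\uL(B_r(y))}$. The set of singular times of $u$ is
\[
\Sing(u)=\Big\{t:\ \sup_{0<r\le1}r^{-\alpha}\osc_ru(t)=\infty\Big\}.
\]
\end{definition}

At a singular time $u(t)$ is unbounded if $\alpha\le0$, and $u(t)\notin C^{0,\alpha}$ if $\alpha>0$. For $n\ge5$ the theorems of the introduction correspond to $\alpha=0$.

\section{Preliminaries}

In this section we recall two energy estimates, introduce the singular profile and construct the integrand.

\subsection{Energy estimates}

Suppose $\partial_tw=\dv f$ in $Q_r$, with $f\cdot Dw\ge\lambda_0|Dw|^2$ and $|f|\le\lambda_1|Dw|$. This applies to the difference of two solutions of a uniformly convex gradient flow. Then for $s<r$ we have the Caccioppoli inequality
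\begin{equation}\label{cacc}
\sup_{-s^2<t\le0}\int_{B_s}|w(t)|^2+\int_{Q_s}|Dw|^2\le\frac{C}{(r-s)^2}\int_{Q_r}|w|^2 .
\end{equation}
We shall use the weight
\[
\rho(x)=e^{-\langle x\rangle},\qquad\langle x\rangle=\sqrt{1+|x|},
\]
and write $\|w\|_\psi^2=\int_{\R^n}|w|^2\psi$ for a weight $\psi$. Let $w$ be a periodic weak solution of $dw=\dv f\,dt+\sum_kg_k\,d\beta^k$, with independent Brownian motions $\beta^k$, and let $\psi=\rho^2$. The It\^o formula of Krylov and Rozovskii \cite{KR}, applied to $w$ times the square root of the periodization of $\psi$, gives
\begin{equation}\label{ito}
d\|w\|_\psi^2=\int_{\R^n}\Big[-2f\cdot(\psi Dw+w\otimes D\psi)+\psi\sum_k|g_k|^2\Big]dx\,dt+dM,
\end{equation}
where $M$ is a continuous local martingale. The same formula holds on $\T^n$ with $\psi=1$.

\subsection{The singular profile}

For $\omega=x/|x|$ let
\[
U(x)=|x|^\gamma\big(\omega\otimes\omega-\tfrac1nI\big).
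\]
Since $\gamma>2-n/2$, we have $U\in H^2_{\rm loc}(\R^n)$. We write elements of $\M$ as $X_{ijk}$, where $k$ is the index of the derivative. Then $DU(x)=\Gamma(|x|^{\gamma-2}x)$, with
\[
\Gamma(p)=-(2-\gamma)\frac{p\otimes p\otimes p}{|p|^2}+\ell(p),\qquad
\ell(p)_{ijk}=\delta_{ik}p_j+\delta_{jk}p_i-\tfrac\gamma n\delta_{ij}p_k .
\]
The map $\Gamma$ is Lipschitz and $1$-homogeneous. Let $\Sigma=\Gamma(\R^n)$. The quadratic form
\[
\cL(X)=\tfrac12\big(X_{ijj}X_{ikk}-X_{ijk}X_{ikj}\big)
\]
is a null Lagrangian: $\dv D\cL(Dv)=0$ for every $v\in H^1_{\rm loc}$. The next lemma goes back to \cite{SY}.

\begin{lemma}\label{null}
There is $c>0$ such that $\cL(X-Y)\ge c|X-Y|^2$ for all $X,Y\in\Sigma$.
\end{lemma}

\begin{proof}
Write $Z=\Gamma(p)-\Gamma(q)=-(2-\gamma)S+\ell(e)$ with $e=p-q$. The tensor $S$ is symmetric and $S_{ijj}=e_i$. The derivative of $p\otimes p\otimes p/|p|^2$ in the direction $sp/|p|+\tau$, $\tau\perp p$, has squared length $s^2+3|\tau|^2$. Hence $|S|^2\le3|e|^2$. Contracting indices,
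\begin{align*}
Z_{ijj}&=(n-1)\big(1+\tfrac\gamma n\big)e_i,\\
Z_{ijk}Z_{ikj}&=(2-\gamma)^2|S|^2+\Big[-2(2-\gamma)\big(2-\tfrac\gamma n\big)+n+3-2\gamma\tfrac{n+1}n+\tfrac{\gamma^2}{n^2}\Big]|e|^2 .
\end{align*}
Therefore $2\cL(Z)\ge\big(n^2-3n-6+(2n+6)\gamma-2\gamma^2\big)|e|^2$. This polynomial in $\gamma$ is concave, vanishes at $\gamma_n$, and equals $(n-2)(n+1)$ at $1$. It is thus positive on $(\gamma_n,1)$. Finally $|Z|\le C|e|$.
\end{proof}

\subsection{A rigidity lemma}

For $\omega\in S^{n-1}$ let
\[
T_\omega=D\Gamma(\omega)\R^n=\{D^2U(\omega)(\xi,\cdot):\xi\in\R^n\}
\]
be the tangent space of $\Sigma$. Let $\Pi_\omega$ be the orthogonal projection of $\M$ with kernel $T_\omega+\Sy\otimes\omega$. The group $O(n)$ acts on $\Sy$ by conjugation, and hence on $\M$ and on $\Sy$-valued functions. It fixes $U$. The family $\Pi_\omega$ is equivariant, and therefore smooth in $\omega$.

Let $\cJ$ be the space spanned by the constants, by $U$, and by $\partial_1U,\dots,\partial_nU$. For $J\in\cJ$ we have $DJ(x)\in T_{x/|x|}$.

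\begin{lemma}\label{rigid}
If $v\in H^1(S^{n-1},\Sy)$ and $\Pi_\omega\nabla_Sv=0$ almost everywhere, then $v$ is the restriction of an element of $\cJ$.
\end{lemma}

\begin{proof}
Convolution over $O(n)$ preserves the hypothesis, and $\cJ$ is finite dimensional. So we may assume that $v$ is smooth. Write $\xi\odot\tau=\xi\otimes\tau+\tau\otimes\xi$. For $\zeta,\tau\perp\omega$ and $s\in\R$, differentiation gives
\begin{equation}\label{hess}
D^2U(\omega)(\zeta+s\omega,\tau)=\zeta\odot\tau+(\gamma-1)s\,\omega\odot\tau+(\zeta\cdot\tau)\big[(\gamma-2)\omega\otimes\omega-\tfrac\gamma nI\big].
\end{equation}
Here $\gamma-1\ne0$ and $\gamma-2-\gamma/n\neq0$. Hence the values for all $\tau\perp\omega$ determine $\zeta+s\omega$. By hypothesis there is thus a smooth $\xi\colon S^{n-1}\to\R^n$ with $dv=\sum_k\xi^k\,d(\partial_kU)$. Taking the exterior derivative,
\[
D^2U(\partial_{\tau_1}\xi,\tau_2)=D^2U(\partial_{\tau_2}\xi,\tau_1)\qquad\text{for }\tau_1,\tau_2\perp\omega .
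\]
Write $\partial_\tau\xi=M\tau+(m\cdot\tau)\omega$ with $m,M\tau\perp\omega$, and insert \eqref{hess}.

The mixed entries give $(m\cdot\tau_1)\tau_2=(m\cdot\tau_2)\tau_1$. Since $n-1\ge2$, this forces $m=0$. The entry in the direction $\omega\otimes\omega$ shows that $M$ is symmetric. What remains is $M\tau_1\odot\tau_2=M\tau_2\odot\tau_1$. Testing with eigenvectors, we find that $M=\mu(\omega)I$.

Thus $d\xi=\mu\,d\omega$. Then $d\mu\wedge d\omega=0$, so $\mu$ is constant and $\xi=\xi_0+\mu\omega$. Consequently $v-\xi_0\cdot DU-\mu(\gamma-1)U$ is constant on the sphere.
\end{proof}

\subsection{The integrand}

\begin{proposition}\label{integrand}
There is a smooth equivariant family $\sa(\omega)$ of symmetric positive definite operators on $\M$, with $\sa(\omega)Z=D\cL(Z)$ for $Z\in T_\omega$, such that the following holds. For every $K\ge0$ there are functions $F_0,F\colon\M\to\R$ with Hessians between two positive constants $\lambda_0,\lambda_1$, and:
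\begin{enumerate}
\item[(i)] $F_0$ is positively $2$-homogeneous and smooth away from $0$;
\item[(ii)] $DF_0=D\cL$ on $\Sigma$, and $D^2F_0(DU(x))=\sa(\omega)+K\Pi_\omega$ for $\omega=x/|x|$;
\item[(iii)] $F$ is smooth, is a quadratic polynomial near $0$, and equals $F_0$ outside a ball.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} A model near $\Sigma$. Define a linear map $\pr\colon\M\to\R^n$ by $\pr(X)_i=X_{ijj}/\big((n-1)(1+\gamma/n)\big)$. Then $\pr(\Gamma(p))=p$. So $R(X)=X-\Gamma(\pr(X))$ vanishes exactly on $\Sigma$. By Lemma~\ref{null} and Young's inequality there are $M,c_0>0$ with
\[
\cL(X-Y)+M|R(X)-R(Y)|^2\ge2c_0|X-Y|^2\qquad\text{for all }X,Y\in\M .
\]
Let $G=\cL+M|R|^2$. If $\pr(Y)\neq0$, then $G(X)-G(Y)-DG(Y)(X-Y)$ equals the left-hand side above plus
\[
2M\,R(Y)\cdot\big[R(X)-R(Y)-DR(Y)(X-Y)\big].
\]
The bracket is bounded by $C|X-Y|^2/|\pr(Y)|$. This follows from Taylor's formula if $|\pr(X-Y)|\le|\pr(Y)|/2$, and from the Lipschitz bound otherwise. Put $d=|R|/|\pr|$. For a small $d_0>0$, all $Y$ in the open cone $\cN=\{d<d_0\}$ and all $X\in\M$, we obtain
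\begin{equation}\label{support}
G(X)\ge G(Y)+DG(Y)(X-Y)+c_0|X-Y|^2 .
\end{equation}
We define $\sa(\omega)=D^2G(\Gamma(\omega))$. Its quadratic form is $2\cL(Z)+2M|Z-D\Gamma(\omega)\pr(Z)|^2$, and it has the stated properties.

\textbf{Step 2.} Convex extension. Let $G_1(X)$ be the supremum over $Y\in\cN$ of the right-hand side of \eqref{support}. Then $G_1$ is finite and $2$-homogeneous, $G_1=G$ on $\cN$, and $G_1-c_0|X|^2$ is convex. Let $G_2$ be the average of $G_1(O\,\cdot)$ against a smooth probability density on the rotation group of $\M$. Then $G_2$ is $2$-homogeneous and smooth away from $0$, with $D^2G_2\ge2c_0$. As the density concentrates at the identity, $G_2\to G$ in $C^2_{\rm loc}(\cN)$.

Take a cut-off function $\chi_0$ equal to $1$ on $[0,d_0/3]$ and to $0$ on $[d_0/2,\infty]$. For a sufficiently concentrated density, $F_1=G_2+\chi_0(d)(G-G_2)$ satisfies $D^2F_1\ge c_0$, and $F_1=G$ near $\Sigma\setminus\{0\}$.

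\textbf{Step 3.} Stiffening. For $\omega=\pr(X)/|\pr(X)|$ put $\Psi(X)=\Pi_\omega X=\Pi_\omega R(X)$ and $q=\frac12|\Psi|^2$. On $\Sigma\setminus\{0\}$ we have $Dq=0$ and $D^2q=\Pi_\omega$. On $\{0<d\le1\}$, homogeneity gives
\[
q\le d^2|\pr|^2,\quad|Dq|\le Cd|\pr|,\quad D^2q\ge-Cd,\quad|Dd|\le\frac C{|\pr|},\quad|D^2d|\le\frac C{d|\pr|^2}.
\]
For $\sigma\in(0,1)$ choose a logarithmic cut-off function $\chi$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[\sigma,\infty]$, such that $|s\chi'(s)|+s^2|\chi''(s)|\le\sigma$. Then $D^2(\chi(d)q)\ge-C\sigma$. If $CK\sigma\le c_0/2$, the function $F_0=F_1+K\chi(d)q$ is uniformly convex and satisfies (i) and (ii).

\textbf{Step 4.} Smoothing at the origin. Replace $F_0$ by $F_0+\zeta(F_0*\varphi_s-F_0)$, where $\varphi_s$ is a mollifier and $\zeta$ is a cut-off function equal to $1$ on the unit ball. For small $s$ this is smooth and uniformly convex. On a very small ball, glue it in the same way to its second order Taylor polynomial at $0$. This changes the Hessian arbitrarily little and gives $F$.
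\end{proof}

By (ii) and the null Lagrangian property, all maps $\lambda U(\cdot-y)+c$ with $\lambda>0$ are stationary weak solutions of
\begin{equation}\label{hom}
\partial_tv=\dv DF_0(Dv).
\end{equation}
For the same reason $\dv(\sa\,DJ)=0$ for all $J\in\cJ$. We put $L_0=\sup|DF-DF_0|<\infty$.

\section{Passing from one scale to the next}

We show that a solution which is close to the profile at one scale is, with high probability, equally close at a smaller scale and at later times. We treat in turn the linearized system, the system \eqref{hom}, and the stochastic system.

\subsection{The linearized system}

\begin{lemma}\label{linear}
There is $C_0$ such that for every $\vartheta\in(0,\frac14]$ there is $K$ with the following property. If $w$ is a weak solution of $\partial_tw=\dv\big((\sa+K\Pi)Dw\big)$ in $Q_{3/4}$ with $\int_{Q_{3/4}}|w|^2\le|Q_1|$, then there is $J\in\cJ$ with
\[
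|J|\le C_0,\qquad\|w-J\|_{\uL(Q_\vartheta)}\le C_0\vartheta^{\gamma+1}.
\]
Here $|J|$ is any fixed norm on $\cJ$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Estimates independent of $K$. If $\zeta=\zeta(|x|,t)$ is a radial cut-off function, then $\Pi(c\otimes D\zeta)=0$ for all $c\in\Sy$. So the terms containing $D\zeta$ do not involve $K$. We test with $\zeta^2w$ and then, after mollifying in time, with $\zeta^2\partial_tw$. Since the coefficients are symmetric and independent of time, we get for $s<r\le3/4$
\[
\int_{Q_s}|Dw|^2+K|\Pi Dw|^2+|\partial_tw|^2\le C(s,r)\int_{Q_r}|w|^2 .
\]
The time derivatives of $w$ solve the same system. Hence each $\partial_t^kw$ is bounded in $H^1(Q_{1/2})$, uniformly in $K$.

Along a subsequence, any sequence of such solutions with $K\to\infty$ therefore converges strongly in $L^2(Q_{1/2})$ and weakly in $H^1(Q_{1/2})$. We call the limit $w$ again. It satisfies $\Pi Dw=0$ and $\sup_t\|\partial_t^kw(t)\|_{H^1(B_{1/2})}\le C_k$. It suffices to find, for every such limit, some $J\in\cJ$ with
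\begin{equation}\label{expansion}
|J|\le C,\qquad|w-J|\le C(|x|^2+|t|)\,|x|^{\gamma-1}\quad\text{in }Q_{1/2},
\end{equation}
where $C$ depends only on $n,\gamma$ and $\sa$. The lemma then follows by contradiction.

\textbf{Step 2.} The limit equation. The space $\cJ$ is the sum of the constants, of $\R U$, and of the span of the $\partial_kU$. As representations of $O(n)$ these are $\Sy$, $\R$ and $\R^n$, which are absolutely irreducible and pairwise inequivalent. By Schur's lemma, an invariant bilinear form on $\cJ$ vanishes between different summands, and on each summand it is a multiple of the scalar product of $L^2(S^{n-1})$.

Choose a basis $J_j$ adapted to the summands and orthonormal in $L^2(S^{n-1})$. Each $J_j$ is homogeneous of degree $\gamma_j\in\{0,\gamma,\gamma-1\}$, and $d_j=n+2\gamma_j>2$. By Lemma~\ref{rigid},
\[
w=\sum_jf_j(r,t)J_j(x),\qquad r=|x| .
\]
Test functions $\phi(r,t)J_j(x)$ supported in an annulus have gradients in the kernel of $\Pi$. For these, $w$ satisfies the weak form of $\partial_tw=\dv(\sa Dw)$. For $J,\tilde J\in\cJ$ and radial $f,\phi$, the identity $\int\sa DJ\cdot D(f\phi\tilde J)=0$ yields
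\[
\int\sa D(fJ)\cdot D(\phi\tilde J)=\int f'\phi'\,\sa(J\otimes\omega)\cdot(\tilde J\otimes\omega)+\int f'\phi\,\big[\sa(J\otimes\omega)\cdot D\tilde J-\sa(\tilde J\otimes\omega)\cdot DJ\big].
\]
The integral of the last bracket over a sphere is an invariant antisymmetric form, so it vanishes. The first form on the right is diagonal. Hence there are constants $\nu_j>0$ with
\[
r^{d_j-1}\partial_tf_j=\nu_j\big(r^{d_j-1}f_j'\big)' .
\]

\textbf{Step 3.} Regularity at $r=0$. We drop the index $j$ and put $g_k=\partial_t^kf$. By Step 1 and Hardy's inequality, $\int_0^{1/2}(g_k^2+g_k'^2)r^{d-1}dr\le C_k$ for every $t$. The equation shows that $r^{d-1}g_k'$ has a limit as $r\to0$. This limit is zero because $d>2$. Thus
\[
|g_k'(r)|\le Cr^{1-d}\int_0^r|g_{k+1}|\,s^{d-1}ds .
\]
The Cauchy--Schwarz inequality gives $|g_k'|\le C_kr^{1-d/2}$, and so $|g_k|\le C_kr^{-d/2}$, for all $k$.

If $|g_k|\le C_kr^{-m}$ for all $k$, with $0\le m<d$, then the same inequality gives $|g_k'|\le C_kr^{1-m}$ and $|g_k|\le C_kr^{-\max\{m-1,0\}}$. After finitely many steps we reach $|\partial_tf|\le C$, $|f|\le C$ and $|f'|\le Cr$. So \eqref{expansion} holds with $J=\sum_jf_j(0,0)J_j$.
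\end{proof}

\subsection{Excess decay}

We fix $\vartheta\le1/4$ with $C_0\vartheta^{1/2}\le1/4$, then $K$ as in Lemma~\ref{linear}, and then $F_0$ and $F$ as in Proposition~\ref{integrand}. This $F$ is the integrand of all our theorems. From now on constants may depend on it.

\begin{proposition}\label{decay}
There are $\sigma_0,C>0$ with the following property. Let $v$ be a weak solution of \eqref{hom} in $Q_1$ with $\|v-U\|_{\uL(Q_1)}\le\sigma\le\sigma_0$. Then for every $s\in(0,\frac12]$ there are $y,\lambda,c$ with $|y|+|\lambda-1|\le C\sigma$ and
\[
\|v(0)-\lambda U(\cdot-y)-c\|_{\uL(B_s(y))}\le C\sigma s^{\gamma+1/2}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that, if $\sigma_0$ is small, there are $y,\lambda,c$ with $|y|+|\lambda-1|\le C\sigma$ and
\begin{equation}\label{onestep}
\|v-\lambda U(\cdot-y)-c\|_{\uL(Q_\vartheta(y))}\le\tfrac12\sigma\vartheta^{\gamma+1/2},
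\end{equation}
where $C$ is a large multiple of $C_0$. Suppose this fails for solutions $v_i$ with $\sigma_i\to0$. The functions $w_i=(v_i-U)/\sigma_i$ solve
\[
\partial_tw_i=\dv(\sa_iDw_i),\qquad\sa_i=\int_0^1D^2F_0(DU+s\sigma_iDw_i)\,ds .
\]
By \eqref{cacc} and the Aubin--Lions lemma, a subsequence converges to some $w$ strongly in $L^2(Q_{3/4})$, and the gradients converge weakly. We may assume $\sigma_iDw_i\to0$ almost everywhere. Then $\sa_i\to\sa+K\Pi$ boundedly and almost everywhere, so Lemma~\ref{linear} applies to $w$.

Write the resulting $J$ as $c+\mu U-\xi\cdot DU$, and put $V_i=(1+\sigma_i\mu)U(\cdot-\sigma_i\xi)+\sigma_ic$. Since $U\in H^1_{\rm loc}$, we have $(v_i-V_i)/\sigma_i\to w-J$ in $L^2(Q_{3/4})$. As $C_0\vartheta^{\gamma+1}\le\frac14\vartheta^{\gamma+1/2}$, the map $V_i$ satisfies \eqref{onestep} for large $i$. This is a contradiction.

\textbf{Step 2.} We may assume $\lambda\ge1/2$. By homogeneity of $F_0$, the function $\big(v(y+\vartheta x,\vartheta^2t)-c\big)/(\lambda\vartheta^\gamma)$ solves \eqref{hom}. It satisfies the hypothesis with $\sigma\vartheta^{1/2}$ in place of $\sigma$. Iterating and summing the geometric series, we find for every $m\ge0$ parameters with $|y_m|+|\lambda_m-1|\le C\sigma$ and
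\[
\|v-\lambda_mU(\cdot-y_m)-c_m\|_{\uL(Q_{\vartheta^m}(y_m))}\le C\sigma\vartheta^{m(\gamma+1/2)} .
\]
Choose $m$ with $\vartheta^{m+1}<2s\le\vartheta^m$ and apply \eqref{cacc}.
\end{proof}

For the probabilistic argument we need a notion of closeness that refers to a single time. For a position $y$, a scale $r$ and an amplitude $a$ we set
\[
\cE(w;y,r,a)=\inf_c\big\|a^{-1}w(y+r\,\cdot)-U-c\big\|_\rho .
\]
We shall use the elementary inequality
\begin{equation}\label{weights}
\rho\big((x-y)/\theta\big)\le C\rho(x)^2\qquad\text{for }|y|\le1,\ \theta\le\tfrac14 .
\end{equation}

\begin{lemma}\label{weighted}
There are $\theta_0\in(0,\frac14]$ and $\delta_0,C>0$ such that the following holds for $\theta\le\theta_0$ and $\delta\le\delta_0$. Let $v$ be a solution of \eqref{hom} on $\R^n\times[0,1]$, periodic with any period, with $\cE(v(0);0,1,1)<\delta$. Then
\begin{enumerate}
\item[(i)] $\int_0^1\|Dv\|_\rho^2\,dt\le C$, and $\cE(v(t);0,1,1)\le C\delta$ for $0\le t\le1$;
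\item[(ii)] for every $t\in[\frac12,1]$ there are $|y|\le1$ and $a\ge\theta^\gamma/2$ with $\cE(v(t);y,\theta,a)\le\delta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After subtracting a constant, $\|v(0)-U\|_\rho<\delta$. We test the equation for $v-U$ with $\rho(v-U)$. Since $|D\rho|\le\rho$, Gronwall's lemma gives
\[
\sup_t\|v(t)-U\|_\rho^2+\int_0^1\|Dv-DU\|_\rho^2\,dt\le C\delta^2 ,
\]
and (i) follows.

For (ii) put $s=\theta\log^4(1/\theta)$ and apply Proposition~\ref{decay} to $(x,t')\mapsto2^\gamma v(x/2,t+t'/4)$. We obtain $y,\lambda,c$ with $|y|+|\lambda-1|\le C\delta$ such that $z=v(t)-\lambda U(\cdot-y)-c$ satisfies
\[
\|z\|_{\uL(B_s(y))}\le C\delta s^{\gamma+1/2}.
\]
Moreover $\|z+c\|_\rho\le C\delta$. Hence $|c|+\|z\|_\rho\le C\delta s^{-n/2}$. Outside $B_s(y)$, inequality \eqref{weights} gives $\rho((x-y)/\theta)\le Ce^{-\frac12\sqrt{s/\theta}}\rho(x)$. With $a=\lambda\theta^\gamma$ we conclude
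\[
\cE(v(t);y,\theta,a)^2\le C\delta^2\,\theta^{-n-2\gamma}\Big(s^{n+2\gamma+1}+s^{-n}e^{-\frac12\log^2(1/\theta)}\Big).
\]
The factor multiplying $\delta^2$ tends to zero as $\theta\to0$.
\end{proof}

\subsection{The stochastic system}

Let $2c_1=\inf_c\|U-c\|_{\uL(B_1)}>0$. We fix $\delta\le\delta_0$ so small that, in Lemma~\ref{weighted}, part (i) implies
\begin{equation}\label{lower}
\inf_c\|v(t)-c\|_{\uL(B_1)}\ge\tfrac32c_1\qquad\text{for }0\le t\le1 .
\end{equation}
For $0<r\le1$ and $a>0$ define
\[
\cO(r,a)=\big\{w\in L^2(\T^n):\ \cE(w;y,r,a')<\delta\text{ for some }y\in\R^n\text{ and }a'>a\big\}.
\]
This set is open and invariant under the addition of constants. Let $\varpi$ be the modulus of continuity of $b$, and put
\[
\mu(r)=(1+2\|b\|)\big(\varpi(2\sqrt r)+2\|b\|r^{1/4}\big).
\]
The function $\mu$ is nondecreasing and tends to $0$ as $r\to0$.

\begin{proposition}\label{step}
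For every $\theta\le\theta_0$ there is $C_\theta$, independent of $b$, $\eps$ and $L$, with the following property. Let $u$ be a weak solution of \eqref{eq} under \eqref{Hb} and \eqref{HA}, and let $t+r^2\le T$. Let $S$ be the event that
\begin{align}
\osc_ru(t')&\ge c_1a&&\text{for all }t'\in[t,t+r^2],\label{S1}\\
u(t')&\in\cO(\theta r,a\theta^\gamma/2)&&\text{for all }t'\in[t+r^2/2,t+r^2].\label{S2}
\end{align}
Then on the event $\{u(t)\in\cO(r,a)\}$ we have
\[
\PP(S^c\,|\,\cF_t)\le C_\theta\big(\eps^2+\mu(r)^2+l^2\big),\qquad l=(L+L_0)\,r/a .
\]
\end{proposition}

\begin{proof}
By enlarging $C_\theta$ we may assume that $\mu=\mu(r)\le1$ and that $\eps$ is small in terms of $\lambda_0$. In the definition of $\cO(r,a)$ one can take $y$ and $a'$ rational. After splitting into countably many events of $\cF_t$, we may therefore assume that $\cE(u(t);y,r,a')<\delta$ for deterministic $y$ and $a'>a$.

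\textbf{Step 1.} A moving frame. Let $\tilde B^k_s=(B^k_{t+r^2s}-B^k_t)/r$, and define $\tilde W^k$ in the same way. Put $e_k=b_k(y)$, $\beta_s=\sum_ke_k\tilde B^k_s$, and
\[
\tilde u(x,s)=\frac1{a'}\,u\big(y+r(x-\beta_s),t+r^2s\big),\qquad\tilde b_k(x,s)=b_k\big(y+r(x-\beta_s)\big)-e_k .
\]
We test \eqref{eq} with test functions translated by $\beta_s$ and use It\^o's product rule. This is the It\^o--Wentzell formula for translations \cite{Kr}. By homogeneity of $F_0$ it gives
\[
d\tilde u=\dv\big(DF_0(D\tilde u)+\tilde f+D\tilde u\,\sm\big)ds+\sum_kD\tilde u\,\tilde b_k\,d\tilde B^k+\sum_k\tilde h_k\,d\tilde W^k,
\]
where $|\tilde f|+|\tilde h|\le\eps|D\tilde u|+l$ and
\begin{align*}
\sm&=\sum_k\Big[\tfrac12(e_k+\tilde b_k)\otimes(e_k+\tilde b_k)+\tfrac12e_k\otimes e_k-(e_k+\tilde b_k)\otimes e_k\Big]\\
&=\frac12\sum_k\big(\tilde b_k\otimes\tilde b_k+e_k\otimes\tilde b_k-\tilde b_k\otimes e_k\big).
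\end{align*}
Let $\tau$ be the first time at which $|\beta_s|=r^{-1/2}$. By Doob's inequality, $\PP(\tau\le1\,|\,\cF_t)\le r\|b\|^2\le\mu^2$. For $s\le\tau$ we have $|\tilde b|\le\varpi(2\sqrt r)$ if $|x|\le r^{-1/2}$, and $|\tilde b|\le2\|b\|r^{1/4}\langle x\rangle$ otherwise. Both $|\sm|$ and $|\tilde b|^2$ are at most $2\|b\||\tilde b|$. Hence
\begin{equation}\label{small}
|\tilde b|,\ |\tilde b|^2,\ |\sm|\ \le\ \mu\langle x\rangle\qquad\text{for }s\le\tau .
\end{equation}

\textbf{Step 2.} Comparison. Let $v$ be the periodic solution of \eqref{hom} with $v(0)=\tilde u(0)$. It is $\cF_t$-measurable and satisfies the hypothesis of Lemma~\ref{weighted}. We apply \eqref{ito} to $w=\tilde u-v$ with $\psi=\rho^2$, for which $|D\psi|=\psi/\langle x\rangle$.

The symmetric part of $\sm$ is $\frac12\sum_k\tilde b_k\otimes\tilde b_k$. So the transport terms that are quadratic in $Dw$ cancel:
\[
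-2D\tilde u\,\sm\cdot Dw+\sum_k|D\tilde u\,\tilde b_k|^2=-2Dv\,\sm\cdot Dw+\sum_k\big(2Dw\,\tilde b_k\cdot Dv\,\tilde b_k+|Dv\,\tilde b_k|^2\big).
\]
Put $e=\eps(|Dw|+|Dv|)+l$. By \eqref{small}, for $s\le\tau$ the integrand in \eqref{ito} is at most $\psi$ times
\begin{align*}
&-2\lambda_0|Dw|^2+2\lambda_1|Dw||w|+2e(|Dw|+|w|)+e^2\\
&\qquad+4\mu\langle x\rangle|Dv||Dw|+\mu^2\langle x\rangle^2|Dv|^2+2\mu(|Dv|+|Dw|)|w| .
\end{align*}
By Young's inequality this is at most $C|w|^2+C(\eps^2+\mu^2)\langle x\rangle^2|Dv|^2+Cl^2$, with $C$ independent of $b$. Now $\langle x\rangle^2\psi\le C\rho$ and $w(0)=0$. With Lemma~\ref{weighted}(i) we obtain
\[
e^{-Cs}\|w(s)\|_\psi^2\le C(\eps^2+\mu^2+l^2)+M_s\qquad\text{for }s\le\tau\wedge1,
\]
where $M$ is a continuous local martingale with $M_0=0$. The right-hand side, stopped at $\tau\wedge1$, is a nonnegative local martingale. The maximal inequality for supermartingales gives, for every $\sigma>0$,
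\begin{equation}\label{prob}
\PP\Big(\sup_{s\le1}\|w(s)\|_\psi>\sigma\ \Big|\ \cF_t\Big)\le\mu^2+C\sigma^{-2}(\eps^2+\mu^2+l^2).
\end{equation}

\textbf{Step 3.} Suppose that $\sup_{s\le1}\|w(s)\|_\psi\le\sigma$. If $\sigma$ is small, then \eqref{lower} gives \eqref{S1}. For $s\in[\frac12,1]$ let $y_1,a_1$ be the parameters of Lemma~\ref{weighted}(ii). By \eqref{weights},
\[
\cE\big(u(t+r^2s);\,y+r(y_1-\beta_s),\,\theta r,\,a'a_1\big)=\cE(\tilde u(s);y_1,\theta,a_1)\le\delta/2+C\theta^{-\gamma-n/2}\sigma .
\]
This is less than $\delta$ if $\sigma=\sigma(\theta)$ is small enough, and then \eqref{S2} holds. The claim follows from \eqref{prob}.
\end{proof}

\section{Proof of the persistence result}

The following theorem contains Theorem~\ref{thmA}.

\begin{theorem}\label{main}
For every $\eta\in(0,1)$ there is $\eps>0$, depending only on $F$, $\alpha$ and $\eta$, with the following property. For all $T,L>0$ and every $b$ satisfying \eqref{Hb} there is an open set $\cO\subset L^2(\T^n,\R^N)$, invariant under the addition of constants, such that:
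\begin{enumerate}
\item[(i)] every smooth function is the uniform limit of smooth functions in $\cO$;
\item[(ii)] for all $A,H$ satisfying \eqref{HA} and every weak solution $u$ of \eqref{eq} on $[0,T]$, there is an event $\Omega'$ on which $\dim_{\mathcal H}\Sing(u)\ge1-\eta$, and
\[
\PP(\Omega'\,|\,\cF_0)\ge1-\eta\qquad\text{on }\{u(0)\in\cO\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Choice of the parameters. Choose an integer $k\ge2$ so large that $\theta=(4k)^{-1/2}$ satisfies
\[
\theta\le\theta_0,\qquad\theta^{\alpha-\gamma}\le\tfrac14,\qquad\frac{\log k}{\log4k}\ge1-\eta .
\]
Let $p=\min\{\eta/2,1/16\}$, and choose $\eps$ with $C_\theta\eps^2\le p/2$. Given $T,L,b$, choose $r_*\le\min\{1,\sqrt T\}$ with $C_\theta\big(\mu(r_*)^2+(L+L_0)^2r_*^2\big)\le p/2$. Let $\cO$ be the union of the sets $\cO(r,a)$ over all rational $r,a>0$ with $r\le r_*$ and $r/a\le r_*$.

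To prove (i), take $\Psi\in C_c^\infty(\R^n,\Sy)$ with $\|\Psi-U\|_\rho<\delta/2$, and let $\Psi_r$ be the periodization of $\Psi(\cdot/r)$. For smooth $w$ and $\Lambda>1/r_*$,
\[
\limsup_{r\to0}\ \cE(w+\Lambda r\Psi_r;0,r,\Lambda r)\le\delta/2+C\|Dw\|_\infty/\Lambda .
\]
Fix $\Lambda$ large. Then $w+\Lambda r\Psi_r\in\cO$ for all small rational $r$, and these functions converge uniformly to $w$.

\textbf{Step 2.} A tree of time intervals. After splitting into countably many events of $\cF_0$, we may assume $u(0)\in\cO(r_0,a_0)$ for a fixed pair $(r_0,a_0)$ as in Step 1. Put
\[
r_m=\theta^mr_0,\qquad a_m=(\theta^\gamma/2)^ma_0,\qquad\cO_m=\cO(r_m,a_m).
\]
By the choice of $\theta$,
\begin{equation}\label{growth}
r_m/a_m\le r_*\qquad\text{and}\qquad a_mr_m^{-\alpha}\ge2^ma_0r_0^{-\alpha}.
\end{equation}
The interval $[0,r_0^2]$ has generation $0$. The children of an interval $I=[t,t+r_m^2]$ of generation $m$ are the $2k$ consecutive intervals $I_i=[t_i,t_{i+1}]$ of length $r_{m+1}^2$ which fill the second half of $I$.

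Call $I$ \emph{successful} if \eqref{S1} and \eqref{S2} hold with $(r,a)=(r_m,a_m)$. By Proposition~\ref{step} and \eqref{growth}, on $\{u(t)\in\cO_m\}$ this fails with conditional probability at most $p$.

Every interval is called \emph{$0$-good}. An interval is \emph{$(j+1)$-good} if it is successful and at least $k$ of its children are $j$-good. These events decrease with $j$, and they are measurable at the right endpoint of the interval. We claim that for all $j$ and all $I=[t,t+r_m^2]$ in the tree
\begin{equation}\label{tree}
\PP(I\text{ is not $j$-good}\,|\,\cF_t)\le2p\qquad\text{on }\{u(t)\in\cO_m\}.
\end{equation}
This is clear for $j=0$. Assume it for $j$, and let $D_i$ be the event that $u(t_i)\in\cO_{m+1}$ and $I_i$ is not $j$-good. Then $D_i\in\cF_{t_{i+1}}$ and $\PP(D_i\,|\,\cF_{t_i})\le2p$. Hence
\[
\PP(D_i\cap D_{i'}\,|\,\cF_t)\le4p^2\qquad\text{for }i<i' .
\]
If $I$ is successful but not $(j+1)$-good, then by \eqref{S2} at least $k+1$ of the events $D_i$ occur. Markov's inequality for the number of pairs that occur now shows, on $\{u(t)\in\cO_m\}$,
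\[
\PP(I\text{ is not $(j+1)$-good}\,|\,\cF_t)\le p+4p^2\binom{2k}2\Big/\binom{k+1}2\le p+16p^2\le2p .
\]
This proves \eqref{tree}.

\textbf{Step 3.} The singular times. Call an interval \emph{good} if it is $j$-good for all $j$. Let $\Omega'$ be the event that $[0,r_0^2]$ is good. By \eqref{tree}, $\PP(\Omega'\,|\,\cF_0)\ge1-2p\ge1-\eta$.

A good interval is successful, and it has at least $k$ good children because it has only finitely many children. On $\Omega'$ we start from $[0,r_0^2]$ and keep $k$ good children of every interval kept. This produces a compact set $\mathcal C$, covered in generation $m$ by $k^m$ non-overlapping intervals of length $(4k)^{-m}r_0^2$. Give each of them mass $k^{-m}$. The mass distribution principle yields $\dim_{\mathcal H}\mathcal C\ge\log k/\log4k\ge1-\eta$.

Every $t\in\mathcal C$ lies in a successful interval of each generation. By \eqref{S1} and \eqref{growth},
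\[
r_m^{-\alpha}\osc_{r_m}u(t)\ge c_12^ma_0r_0^{-\alpha}\to\infty .
\]
Thus $\mathcal C\subset\Sing(u)$.
\end{proof}

\begin{remark}\label{rem}
Suppose that each component $u^j$ is transported by its own $n$-dimensional Brownian motion, through a term $\sigma Du^j\circ dW^j$. In It\^o form this adds $\frac{\sigma^2}2z$ to $A$ and gives $|H|=\sigma|z|$. So \eqref{HA} holds if $\sigma+\sigma^2/2\le\eps$.

Moreover, replacing $F$ by $\kappa F$ and changing time divides all noise coefficients by $\sqrt\kappa$. Hence, for every given gradient noise of linear growth, however strong, the theorem applies to $\kappa F$ with $\kappa$ large. All these integrands have the same ellipticity ratio.
\end{remark}

\section{Singularities due to noise}

We now prove Theorem~\ref{thmB}. Write $g=\dv G$ with $G$ smooth. Then \eqref{forced} is of the form \eqref{eq}, and \eqref{HA} holds with $\eps=0$. Let $\cO$ be the set given by Theorem~\ref{main} for $\eta=\frac12$ and $T=1$. In this section $\|\cdot\|$ denotes the norm of $L^2(\T^n)$, except in $\|b\|$.

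By the variational theory \cite{KR,LR}, equation \eqref{forced} has a unique global solution $u^w$ for each initial value $w\in L^2$, and the solutions form a Markov family with transition probabilities $P_t(w,\cdot)$. Since $\dv b_k=0$, It\^o's formula gives $\|u^w(t)-u^{w'}(t)\|\le\|w-w'\|$. Hence $P_t(\cdot,\mathcal V)$ is lower semicontinuous for every open set $\mathcal V$.

Let $\cA(w)$ be the closure of the union of the supports of $P_t(w,\cdot)$, $t\ge0$. Lower semicontinuity and the Chapman--Kolmogorov equation imply
\begin{equation}\label{trans}
w'\in\cA(w)\quad\Longrightarrow\quad\cA(w')\subset\cA(w).
\end{equation}
Our aim is to show that $\cA(w)$ meets $\cO$.

We use one energy estimate several times. Suppose that $u$ solves \eqref{forced} with an additional drift $Du\,V+\phi$, where $V$ and $\phi$ are smooth and $\dv V=0$. Let $\bar u$ be a smooth solution of $\partial_t\bar u=D\bar u\,V+\phi$. For $z=u-\bar u$, It\^o's formula gives
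\begin{equation}\label{zito}
d\|z\|^2=\int_{\T^n}\Big[-2\big(DF(Du)+G\big)\cdot Dz+\sum_kDu\,b_k\cdot D\bar u\,b_k+|h|^2\Big]dx\,dt+dM .
\end{equation}
Therefore, with $C$ independent of $V$ and $\phi$,
\begin{equation}\label{energy}
\E\|z(t)\|^2+\lambda_0\,\E\int_0^t\|Dz\|^2ds\le\|z(0)\|^2+C\int_0^t\big(1+\|D\bar u\|^2\big)ds .
\end{equation}

\begin{lemma}\label{control}
Let $w\in L^2$.
\begin{enumerate}
\item[(i)] If $h$ is nondegenerate, then $\cA(w)=L^2$.
\item[(ii)] If $b$ is nondegenerate, then $w\circ S\in\cA(w)$ for every map $S$ which permutes, by translations, the dyadic subcubes of $[0,1]^n$ of some given size.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w'$ be a smooth function close to $w$, and let $\tau>0$.

For (i), let $\phi$ be a finite linear combination of the $h_k$. By Girsanov's theorem, under an equivalent measure $u^w$ has the additional drift $\phi/\tau$ on $[0,\tau]$. With $\bar u=w'+t\phi/\tau$, estimate \eqref{energy} bounds the mean square of $\|u^w(\tau)-w'-\phi\|$ under this measure by $\|w-w'\|^2+C(w',\phi)\tau$. Letting $\tau\to0$ and then $w'\to w$, we get $w+\phi\in\cA(w)$. Such functions are dense.

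For (ii), let $V$ be a divergence free trigonometric polynomial of mean zero, with flow $\Phi_t$. Girsanov's theorem now produces the drift $Du\,V/\tau$. With $\bar u=w'\circ\Phi_{t/\tau}$, the same argument gives $w\circ\Phi_1\in\cA(w)$. By \eqref{trans}, this extends to compositions of such maps. Since $\cA(w)$ is closed, it extends to the time-one maps of all smooth, time dependent, divergence free fields compactly supported in $(0,1)^n$, and then to the $L^2$ limits of these maps. Every permutation of dyadic subcubes is such a limit, see Brenier and Gangbo \cite{BG}.
\end{proof}

Transport only rearranges the values of $w$. Diffusion allows us to average them as well.

\begin{lemma}\label{weak}
If $w_j\in\cA(w)$ and $w_j\rightharpoonup w'$ weakly in $L^2$, with $w'$ smooth, then $w'\in\cA(w)$.
\end{lemma}

\begin{proof}
Let $u=u^{w_j}$. By \eqref{energy} with $\bar u=0$,
\[
\sup_{t\le1}\E\|u(t)\|^2+\E\int_0^1\|Du\|^2dt\le C
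\]
uniformly in $j$. Since $Du\,b_k=\dv(u\otimes b_k)$, the equation gives $\E\|u(t)-w_j\|_{H^{-1}}^2\le Ct$ for $t\le1$.

Let $\sigma\in(0,1)$. Because $\int_0^\sigma dt/t=\infty$, there is $t_0\in(0,\sigma)$, independent of $j$, such that $t\,\E\|Du(t)\|^2\le\sigma$ for some $t\in[t_0,\sigma]$. Choose $j$ with $\|w_j-w'\|_{H^{-1}}^2\le t_0$. At that time $t$,
\[
\E\|u(t)-w'\|^2\le\big(\E\|u(t)-w'\|_{H^{-1}}^2\big)^{1/2}\big(\E\|u(t)-w'\|_{H^1}^2\big)^{1/2}\le C\big(t(1+\sigma/t)\big)^{1/2}\le C\sigma^{1/2}.
\]
By \eqref{trans}, $\cA(w)$ contains a point within distance $C\sigma^{1/4}$ of $w'$. Let $\sigma\to0$.
\end{proof}

Denote the mean of $w$ by $(w)$. We call $w$ \emph{non-flat} if the components of $w-(w)$ are linearly independent, that is, if $w$ does not take its values in an affine hyperplane.

\begin{lemma}\label{mix}
Let $b$ be nondegenerate. Then the constant function $(w)$ belongs to $\cA(w)$. If $w$ is non-flat, then $\cA(w)\cap\cO\ne\emptyset$.
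\end{lemma}

\begin{proof}
Let $\kappa(x,x')\ge0$ be a smooth kernel on $\T^n\times\T^n$ whose integrals in each variable equal $1$. We claim that $w_\kappa=\int\kappa(\cdot,x')w(x')\,dx'$ belongs to $\cA(w)$.

Divide $[0,1]^n$ into $m$ equal dyadic cubes $C_i$. The matrix with entries $m\int_{C_i\times C_{i'}}\kappa$ is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices. Approximate the weights by dyadic rationals and subdivide the cubes accordingly. This gives a permutation $S$ of smaller dyadic cubes for which all the numbers $|C_i\cap S^{-1}C_{i'}|$ are as close as we like to $\int_{C_i\times C_{i'}}\kappa$. Letting $m\to\infty$, we find permutations $S_m$ with $w\circ S_m\rightharpoonup w_\kappa$. This is clear for continuous $w$, and it follows in general because the $S_m$ preserve measure. Lemmas~\ref{control} and~\ref{weak} prove the claim.

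The choice $\kappa=1$ gives the first assertion. If $w$ is non-flat, there is a smooth $\chi\colon\T^n\to\R^N$ of mean zero with $\int w\otimes\chi=I$. By Theorem~\ref{main}(i) and invariance under constants, $\cO$ contains a smooth function $\phi$ of mean zero with $\|\phi\|_\infty\|\chi\|_\infty\le1$. The kernel $\kappa(x,x')=1+\phi(x)\cdot\chi(x')$ is admissible, and $w_\kappa=(w)+\phi\in\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\textbf{Step 1.} Accessibility. Let $\pi(w)$ be the supremum of $P_t(w,\cO)$ over rational $t\ge0$. This function is lower semicontinuous and invariant under the addition of constants. Since paths are continuous and $\cO$ is open, $\pi(w)>0$ whenever $\cA(w)$ meets $\cO$. In case (i) this holds for every $w$ by Lemma~\ref{control}. In case (iii) it holds for $w=u_0$ by Lemma~\ref{mix}.

In case (ii), $\cA(w)$ contains the constant $c=(w)$. Compare $u^c$ with $\bar u=c+tg$. The forcing cancels in the equation for $z=u^c-\bar u$, so \eqref{zito} holds with $h=0$ and with $G$ replaced by the constant $-DF(0)$. Hence
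\[
\E\|z(t)\|^2\le C\int_0^t\|D\bar u\|^2ds\le Ct^3 .
\]
So $(u^c(t)-c)/t\to g$ in mean square as $t\to0$. The non-flat functions form an open set which contains $g$ and is invariant under scaling and the addition of constants. Thus $\cA(c)$ contains a non-flat function. By \eqref{trans} and Lemma~\ref{mix}, $\pi(w)>0$ for every $w$.

\textbf{Step 2.} Recurrence. Let $E_s$ be the event that $\Sing(u)$ meets $[s,\infty)$. It is measurable by the projection theorem. Theorem~\ref{main}, applied to time shifts of $u$, and the Markov property give
\begin{equation}\label{cond}
\PP(E_s\,|\,\cF_t)\ge\tfrac12\pi(u(t))\qquad\text{for }t\ge s .
\end{equation}
With $s=t=0$ this proves (iii).

In cases (i) and (ii), estimate \eqref{energy} with $\bar u=0$ gives $\E\int_0^t\|Du\|^2ds\le C(1+t)$. So there are deterministic times $t_j\in[2^j,2^{j+1})$ with $\E\|Du(t_j)\|^2\le C$. By Fatou's lemma, $\liminf_j\|Du(t_j)\|<\infty$ almost surely. The sets $\{w:\|Dw\|\le R\}$ are compact in $L^2$ modulo constants, so $\pi$ has a positive lower bound on each of them. Hence $\limsup_j\pi(u(t_j))>0$ almost surely.

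By L\'evy's zero-one law, $\PP(E_s\,|\,\cF_{t_j})\to\mathbf 1_{E_s}$ almost surely. Together with \eqref{cond} this gives $\PP(E_s)=1$ for every $s$.
\end{proof}

\end{document}
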